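\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{The combinatorial foam evaluation functor does not extend to spatial webs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kronheimer and Mrowka proposed a combinatorial counterpart $J^\flat$
of their instanton homology $J^\sharp$ for webs in $\Reals^3$.
Khovanov and Robert constructed $J^\flat$ for planar webs, and Boozer
showed that $J^\sharp$ is not an extension of their functor.
We prove that no extension exists, by giving two planar webs that are
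isotopic in $\Reals^3$ and for which $J^\flat$ has different dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{web} is a trivalent graph, possibly with vertexless circles,
and a \emph{foam} is a singular surface that serves as a cobordism
between webs.
Motivated by the four-color theorem, Kronheimer and Mrowka used
instantons to assign to each web $K \subset \Reals^3$ a vector space
$J^\sharp(K)$ over the two-element field $\F$, functorially in foams
\cite{KM-foams}.
For $K$ in a plane, this space is closely related to the number
$\Tait(K)$ of \emph{Tait colorings} of $K$, which are the 3-colorings
of its edges in which all three colors meet at each vertex.

In \cite[Section 8.3]{KM-foams} they proposed to build a similar
functor $J^\flat$ without gauge theory, from rules for evaluating
closed foams.
Khovanov and Robert found that the rules are inconsistent in general,
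but consistent for foams in $\Reals^3$ \cite{KR}.
This defines $J^\flat$ for \emph{planar} webs, meaning webs embedded in
$\Reals^2$.
For these we have
\begin{align*}
  \dim J^\flat(K) \leq \Tait(K) \leq \dim J^\sharp(K)
\end{align*}
by \cite{KR,KM-deformation,Boozer-bounds}.
Both inequalities are equalities if $K$ is \emph{reducible}, that is,
if it can be taken apart by repeatedly eliminating circles, bigons,
triangles, and squares.

On bipartite webs, $J^\flat$ is the reduction modulo 2 of the functor
from which Khovanov built $\mathfrak{sl}(3)$ link homology
\cite{Khovanov-sl3,KR}.
One might thus expect $J^\flat$ to be the planar part of a theory for
all webs in $\Reals^3$, as was originally intended.
The obvious candidate for such a theory has been ruled out by a
computer calculation:

\begin{theorem}[Boozer \cite{Boozer}]
\label{theorem:boozer}
The functors $J^\flat$ and $J^\sharp$ differ on the category of planar
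webs.
\end{theorem}

Boozer's proof shows that $J^\flat$ fails to have a property of the
4-periodic complex that Kronheimer and Mrowka derived from their exact
triangles \cite{KM-exact}.
An extension of $J^\flat$ need not satisfy those exact triangles, and
it need not be given by the original evaluation rules.
So the following part of Kronheimer and Mrowka's proposal has, as far
as we know, remained open:

\begin{question}
\label{question}
Is there a functor on webs in $\Reals^3$ whose restriction to planar
webs is $J^\flat$?
\end{question}

We show that the answer is no, even if we ask only for an isotopy
invariant.
Let $D$ be the dodecahedral web, and let $T$ be the two-ended tangle
obtained by cutting one of its edges.
Let $B$ be a bigon with $T$ inserted into its upper arc.
We join $B$ to its left-right mirror image to form a web $W_+$ with 44
vertices.
Rotating the second tangle in $\Reals^3$ through an angle $\pi$ about
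the line through its ends gives another planar web $W_-$ (see Figure
\ref{fig:webs}).

\begin{theorem}
\label{theorem:main}
The planar webs $W_+$ and $W_-$ are isotopic in $\Reals^3$, but
\begin{align*}
  \dim J^\flat(W_-) = 4484, && \dim J^\flat(W_+) \geq 4486.
\end{align*}
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.62, box/.style={draw, fill=white, inner sep=2.5pt}]
\foreach \s/\y/\n in {0/0.7/+, 11/-0.7/-} {
  \begin{scope}[xshift=\s cm]
    \draw (0,0)--(0.6,0) (3,0)--(4.2,0) (6.6,0)--(7.2,0);
    \draw (1.8,0) ellipse (1.2 and 0.7);
    \draw (5.4,0) ellipse (1.2 and 0.7);
    \draw (0,0) arc (90:270:0.8) -- (7.2,-1.6) arc (-90:90:0.8);
    \node[box] at (1.8,0.7) {$T$};
    \node[box] at (5.4,\y) {$T$};
    \node at (3.6,-2.3) {$W_{\n}$};
  \end{scope}}
\end{tikzpicture}
\caption{\label{fig:webs}
The webs $W_+$ and $W_-$. Each box contains a dodecahedral web with
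one edge cut open.}
\end{figure}

In particular, $\dim J^\flat$ is not an invariant of abstract graphs,
and no homology theory for spatial webs can have $J^\flat$ as its
planar part.
Since $J^\sharp$ is an isotopy invariant, we also obtain a proof of
Theorem \ref{theorem:boozer} that does not use a computer.

Khovanov and Robert lift $J^\flat(K)$ to a free graded module
$\langle K \rangle$ of rank $\Tait(K)$ over $\F[E]$, where
$\deg E = 6$, called the \emph{state space}
\cite[Proposition 4.18]{KR}.
The rank is of course an invariant of abstract graphs, but the grading
is not:

\begin{theorem}
\label{theorem:graded}
The state spaces $\langle W_+ \rangle$ and $\langle W_- \rangle$ have
different quantum ranks.
\end{theorem}

Our strategy comes from \cite{Boozer}.
Boozer lifts $J^\flat$ to a graded module and constructs a submodule of
full rank, so that only a few generators can be missing.
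He constrains these using the quantum ranks of the reducible webs that
neighbor a nonreducible web in the 4-periodic complex, and tests the
outcome against a property of the spatial theory.
We do the same, with isotopy invariance as the property.
For this we must decide whether a missing generator exists, which we do
by counting Euler characteristics of facets, much as one counts faces
for Kuperberg's nonelliptic webs \cite{Kuperberg}.
The generator that separates $W_+$ from $W_-$ is a cylinder joining the
two copies of $T$.
We do not address whether $J^\flat$ is monoidal, or whether it is
nonzero for all bridgeless planar webs.

\section{Theoretical results}

We use the piecewise linear foams of \cite{KR}.
They are made of \emph{facets}, which may carry dots and meet in threes
along \emph{seams}, and the seams meet in fours at \emph{tetrahedral
points}.
We view a planar web $K$ as lying in $S^2$.
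A \emph{half-foam} for $K$ is a foam in the 3-ball with boundary $K$.
A \emph{coloring} $c$ of a foam $F$ gives each facet a color 1, 2, or 3,
with distinct colors along each seam.
The facets colored $i$ or $j$ then form an orientable surface
$F_{ij}(c)$.
Throughout, $\{i,j,k\} = \{1,2,3\}$.

Let $X_1, X_2, X_3$ be variables of degree 2 subject to
$X_1 + X_2 + X_3 = 0$, and let $E_2$ and $E_3$ be their elementary
symmetric polynomials of degrees 4 and 6.
Put
\begin{align*}
  S = \F[E_2,E_3], && \m = (E_2,E_3) \subset S, &&
  \K = \F(X_1^{1/2}, X_2^{1/2}).
\end{align*}
For a foam $F$ and a Tait coloring $t$ of its boundary, define
\begin{align}
  \label{eqn:vector}
  v(F)_t = \sum_{c \textup{ extending } t} \ \prod_{k=1}^3
  X_k^{\,d_k(c) - \chi(F_{ij}(c))/2} \in \K,
\end{align}
where $d_k(c)$ is the number of dots on facets colored $k$.
All of these terms have the same degree, which is the \emph{degree} of
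$F$.
For closed $F$, equation (\ref{eqn:vector}) is the Khovanov--Robert
evaluation with $E_1 = 0$, and it lies in $S$ by
\cite[Theorem 2.17]{KR}.

For a cobordism $F$ we regard $v(F)$ as a matrix.
Since the surfaces $F_{ij}(c)$ are glued along circles, composition of
cobordisms corresponds to multiplication of matrices.
For example, on edges of color $k$ a dot multiplies by $X_k$, a saddle
multiplies by $(X_iX_j)^{1/2}$, and creating or removing a bigon
multiplies by $X_k^{-1/2}$.

Let $M(K)$ be the graded $S$-module spanned by the vectors $v(H)$ of
half-foams for $K$.
The form $(v,w) = \sum_t v_t w_t$ evaluates the union of two
half-foams, so it takes values in $S$ on $M(K)$.
By definition, $J^\flat(K)$ is the quotient of $M(K)/\m M(K)$ by the
radical of the induced form.
We obtain $\langle K \rangle$ in the same way from $M(K)/E_2M(K)$, with
$E = E_3$.

For the circle $O$, let $u$ be the operator given by a dot, and put
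\begin{align*}
  U = S[u]/(u^3 + E_2u + E_3) = \F[u,E_2], && \rho = (E_3/u)^{1/2}.
\end{align*}
A disk has vector $\rho^{-1}$, and $M(O) = U\rho^{-1}$.
The $S$-linear map $\epsilon(p) = (p\rho^{-1}, \rho^{-1})$ on $U$
satisfies $\epsilon(1) = \epsilon(u) = 0$ and $\epsilon(u^2) = 1$.

We define a \emph{lattice} for $K$ to be an $S$-module spanned by
$\Tait(K)$ homogeneous vectors whose Gram matrix is invertible over
$S$.

\begin{theorem}
\label{theorem:lattice}
If $\Lambda$ is a lattice for $K$ and $\m^n \Lambda \subset M(K)$ for
some $n$, then $M(K) \subset \Lambda$.
In this case $\dim J^\flat(K)$ is the rank of the form on the image of
$M(K)$ in $\Lambda/\m\Lambda$, and $\langle K \rangle$ is the image of
$M(K)$ in $\Lambda/E_2\Lambda$.
\end{theorem}

\begin{proof}
A basis $\{b_a\}$ of $\Lambda$ is a basis of $\K^{\Tait(K)}$, and the
dual basis $\{b_a^*\}$ lies in $\Lambda$.
For $v \in M(K)$ we have $v = \sum_a (v,b_a^*) b_a$.
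Both $E_2^n (v,b_a^*)$ and $E_3^n (v,b_a^*)$ lie in $S$, so
$(v,b_a^*) \in S$.
The statement about $J^\flat(K)$ follows from its definition.
The image of $M(K)$ in $\Lambda/E_2\Lambda$ has full rank, so the form
on it has zero radical.
\end{proof}

If $K$ is reducible, then $\dim J^\flat(K) = \Tait(K)$.
Half-foams that give a basis of $J^\flat(K)$ have a homogeneous Gram
determinant with nonzero constant term.
So they span a lattice, which equals $M(K)$ by Theorem
\ref{theorem:lattice}.
The identity matrix for $K$ is then a combination of cobordisms that
factor through the empty web.
It follows that
\begin{align}
  \label{eqn:split}
  M(K \sqcup L) = M(K) \otimes M(L)
  \quad \textup{if $K$ is reducible and lies in a disk disjoint from $L$.}
\end{align}

Given a web $L_0$ and an edge $e$, let $K_1$ be obtained by unzipping
$e$, so that the faces at its two ends merge.
Let $L_1$ be obtained by replacing $e$ with a transverse edge.
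These are the neighbors of $L_0$ in the 4-periodic complex
\cite{KM-exact,KR,Boozer}.
There are standard cobordisms of degree 1
\begin{align*}
  Z : K_1 \rightarrow L_0, && Y : L_1 \rightarrow L_0.
\end{align*}
In $Z$ a single seam joins the ends of $e$, and in $Y$ there is a
single tetrahedral point.

We say that a half-foam is \emph{simplified} if it has a coloring and
has no closed component, no seam with both ends at tetrahedral points,
and no facet that is a disk bounded by a circular seam.
We regard facets as compact surfaces by cutting along the seams.
For a facet $f$, let $e(f)$ be the number of edges of $K$ in its
boundary, not counting circles, and put
\begin{align*}
  \gamma(f) = e(f) - 2\chi(f).
\end{align*}
A \emph{half-disk} is a facet that is a disk with $e(f) = 1$.
In a simplified half-foam, the only facets with $\gamma < 0$ are
half-disks and disks bounded by circles of $K$.

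\begin{theorem}
\label{theorem:simplified}
The module $M(K)$ is spanned by the vectors of simplified half-foams.
A simplified half-foam $H$ with $d$ dots and $\tau$ tetrahedral points
has degree
\begin{align}
  \label{eqn:degree}
  \deg H = 2d + 3\tau + \sum_f \gamma(f).
\end{align}
If $H$ has an undotted half-disk along an edge $e$, then
$H = Z \circ H'$ or $H = Y \circ H'$ for some half-foam $H'$.
The second case occurs when the boundary of the half-disk contains a
tetrahedral point.
\end{theorem}

\begin{proof}
We use two local relations of the kind found in \cite{KM-foams,KR}.
Half-foams without colorings have vector zero and are discarded at each
step.

Given a coloring, orient each seam so that the colors 1, 2, 3 run
counterclockwise around it.
At a tetrahedral point the seams all point in or all point out, so no
seam joins such a point to itself.
Suppose a seam joins two distinct tetrahedral points.
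Its neighborhood is the cobordism that shrinks a triangle to a vertex
and expands it again.
We replace this with the identity cobordism of the triangle.
Both fillings are bounded by the triangular prism.
Each Tait coloring of the prism extends uniquely over each filling, and
all of the bicolored surfaces are disks.
So the vector is unchanged, and two tetrahedral points are gone.

Next suppose a facet is a disk with $p$ dots bounded by a circular
seam.
Its neighborhood is a ball whose boundary meets the foam in two
circles.
We replace the contents of the ball with two disjoint disks.
If the circles have colors $i \neq j$, this raises $\chi(H_{ij})$ by 2
and does not change the other two Euler characteristics.
The old vector is therefore obtained by multiplying by
$(X_i + X_j)^{p+1}$, which is a polynomial in dots on the new disks.
This polynomial vanishes when the circles have the same color, as it
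should.
One circular seam is gone.
Finally, a closed component contributes a factor in $S$ and can be
deleted.
Applying these steps in order proves the first statement.

In a simplified half-foam, the union $\Sigma$ of the seams and
tetrahedral points consists of circles, $a$ arcs, and $\tau$ crosses
with four ends each.
So $K$ has $n = 2a + 4\tau$ vertices, and $\chi(\Sigma) = a + \tau$.
The Euler characteristic of $H_{ij}$ is $\chi(\Sigma) - n$ plus the sum
of $\chi(f)$ over the facets colored $i$ or $j$.
Hence
\begin{align*}
  \deg H = 2d + 3n - 3(a + \tau) - 2\sum_f \chi(f)
  = 2d + 3\tau + \frac{3n}{2} - 2\sum_f \chi(f).
\end{align*}
Since $\sum_f e(f) = 3n/2$, we obtain equation (\ref{eqn:degree}).

A half-disk is bounded by $e$ together with either an arc of $\Sigma$
or two legs of a cross.
Its regular neighborhood is the nontrivial part of $Z$ in the first
case and of $Y$ in the second.
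\end{proof}

We now turn to the dodecahedral web $D$.
It has 60 Tait colorings, and in each of them the edges of any two
colors form a single cycle \cite{KR-conical}.
They fall into ten \emph{classes} under permutation of the colors.
The classes correspond to the partitions of the twelve faces into four
sets of pairwise nonadjacent faces.
For $1 \leq \kappa \leq 10$, let $b_\kappa$ be the vector of degree $-3$
that equals $E_3^{-1/2}$ on the class $\kappa$ and zero elsewhere.
These are the cones introduced in \cite{KR-conical}.

Let $x$ and $y$ be the dot operators on two adjacent edges of $D$, and
put $A = \F[x,y] \supset S$.
For $a, a' \in A$ we have
\begin{align*}
  (ab_\kappa, a'b_\lambda) = \delta_{\kappa\lambda}\tr(aa'), &&
  \tr(a) = E_3^{-1}\sum_{i \neq j} a(X_i,X_j).
\end{align*}
The map $\tr$ takes values in $S$, vanishes on polynomials in $x$
alone, and sends $x^2y$ to 1.
It gives the form on the module of the theta web, which is reducible.
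So $\Lambda_D = \bigoplus_\kappa Ab_\kappa$ is a lattice for $D$.
The following description of $M(D)$ is the one suggested by the
computations in \cite{Boozer-bounds}, and we include a proof because we
need it below.

\begin{theorem}
\label{theorem:dodecahedron}
The module $M(D)$ consists of the vectors
$\sum_\kappa a_\kappa b_\kappa \in \Lambda_D$ for which
$\sum_\kappa a_\kappa$ lies in the ideal $(x,y)$.
\end{theorem}

\begin{proof}
We first construct enough half-foams.
The faces not adjacent to a given face form a ring of five together
with one face adjacent to all five.
So a set of pairwise nonadjacent faces has at most three elements.
There are 20 such triples, and the rotation group permutes them
transitively.
Each of the ten partitions consists of four triples, so each triple
occurs in exactly two partitions.

Given a triple, take $D \times [-1,0]$ in a collar of $S^2$ and attach,
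at level $-1$, the nine faces not in the triple.
The result is a half-foam $H$ whose colorings correspond to the proper
3-colorings of those nine faces.
The surface $H_{ij}$ is a pushed-in copy of the union of the faces
colored $i$ or $j$, which is a disk because it has one boundary circle.
Thus $v(H) = b_\kappa + b_\lambda$, where $\kappa$ and $\lambda$ are the
partitions containing the triple.

Consider the graph whose vertices are the partitions and whose edges
are the triples.
Two triples determine a partition, since the other six faces form a
disk and so have a unique 2-coloring.
The graph is therefore simple and 4-regular, and it has at most two
components.
The rotation group $A_5$ permutes the components transitively, so there
is only one.
Hence $b_\kappa + b_\lambda \in M(D)$ for all $\kappa$ and $\lambda$.

For $\kappa \neq \lambda$, the dot on some edge acts on $b_\kappa$ and
$b_\lambda$ by distinct elements $\ell_\kappa$ and $\ell_\lambda$ of
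$\{x,y,x+y\}$.
Therefore $(\ell_\kappa + \ell_\lambda)b_\kappa \in M(D)$, and so
$(\ell_\kappa + \ell_\lambda)\Lambda_D \subset M(D)$.
A rotation of order three permutes $x$, $y$, and $x+y$ cyclically, so
$(x,y)\Lambda_D \subset M(D)$.
By Theorem \ref{theorem:lattice}, $M(D) \subset \Lambda_D$.

It remains to show that a simplified half-foam $H$ of degree $-3$ gives
a sum of an even number of the $b_\kappa$.
We may assume that $H$ has no dots, since $\Lambda_D$ is zero in lower
degrees.
The half-disks through a given tetrahedral point correspond to edges
among four vertices of $D$.
There are at most three such edges, because $D$ has no cycle of length
less than five.
By equation (\ref{eqn:degree}), some half-disk avoids the tetrahedral
points.
Thus $H = Z \circ H'$ for some edge $e$, where $H'$ is a half-foam of
degree $-4$ for $K_1$.

Number the faces of $D$ so that $e$ separates faces 1 and 2 and ends at
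faces 3 and 4, with neighbors as follows:
\begin{align*}
  \begin{array}{rl@{\qquad}rl@{\qquad}rl}
  1: & 2,3,5,6,4   & 5: & 1,3,9,11,6  & 9:  & 3,7,12,11,5 \\
  2: & 1,4,8,7,3   & 6: & 1,5,11,10,4 & 10: & 4,6,11,12,8 \\
  3: & 1,2,7,9,5   & 7: & 2,8,12,9,3  & 11: & 5,9,12,10,6 \\
  4: & 1,6,10,8,2  & 8: & 2,4,10,12,7 & 12: & 7,8,10,11,9.
  \end{array}
\end{align*}
We compute $\qdim J^\flat(K_1)$ using
\cite[Propositions 3.12--3.15]{KR}.
These say that a circle contributes a factor $[3] = q^{-2} + 1 + q^2$,
a bigon contributes $[2] = q^{-1} + q$, a triangle can be shrunk to a
vertex, and a square is the sum of its two resolutions.
In $K_1$, faces 3 and 4 have merged and faces 1 and 2 are triangles.
After we shrink the triangles, face 5 is a square.
One resolution merges faces 3 and 11, and becomes the tetrahedron after
we eliminate the bigon 6 and the triangles 9 and 10.
The other merges faces 6 and 9, and becomes the cube after we shrink
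the triangle 11.
Thus
\begin{align*}
  \qdim J^\flat(K_1) = [2]^2[3] + 2[2]^2[3] = 3q^{-4} + \cdots,
\end{align*}
and the part of $M(K_1)$ in degree $-4$ has dimension 3.

Its image under $Z$ is supported on the partitions in which faces 3 and
4 lie in the same triple.
That triple is $\{3,4,11\}$ or $\{3,4,12\}$, so there are four such
partitions.
The reflection that exchanges faces 1 and 2 exchanges the two triples.
The reflection that exchanges faces 3 and 4 preserves both triples, but
it fixes none of the four partitions.
Indeed, if it fixed one, it would preserve the parts containing faces
1, 2, and 3, hence all four parts, whereas it exchanges the adjacent
faces 5 and 6.
So the group $(\mathbb{Z}/2)^2$ generated by these reflections acts
simply transitively on the four partitions.
The image is invariant and has dimension at most 3, so it is a proper
ideal in the group algebra $\F[(\mathbb{Z}/2)^2]$.
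This algebra is local, and its maximal ideal consists of the sums of an
even number of group elements.
\end{proof}

We define two $S$-linear functionals on $\Lambda_D$ by
\begin{align*}
  s(z) = \Big(z,\ x^2y\sum_\kappa b_\kappa\Big), && r(z) = (z, b_1).
\end{align*}
We have $s(b_\kappa) = 1$ for every $\kappa$, and Theorem
\ref{theorem:dodecahedron} gives $s(M(D)) \subset \m$.

The next result is where the planar embedding enters.
Let $N$ be the web consisting of a circle $O$ and two copies $D_1$ and
$D_2$ of $D$, one on each side of $O$.
Put $\Pi = M(O) \otimes M(D_1) \otimes M(D_2)$.
For a graph isomorphism $g: D_1 \rightarrow D_2$ and an edge $e$ of
$D_1$, let $z_{g,e}$ be the following vector of degree 2.
It equals $\rho$ on the colorings of $N$ that are preserved by $g$ and
give $O$ and $e$ the same color, and it is zero elsewhere.

\begin{theorem}
\label{theorem:separated}
Every element of $M(N)$ of degree at most 0 lies in $\Pi$.
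Every element of degree 2 is the sum of an element of $\Pi$ and some of
the vectors $z_{g,e}$.
\end{theorem}

\begin{proof}
Let $H$ be a simplified half-foam for $N$ of degree at most 2.
It suffices to show that $v(H)$ lies in $\Pi$ or is one of the vectors
$z_{g,e}$.

Suppose $H$ has a half-disk, say along an edge of $D_1$.
Dots on it act by operators that preserve $\Pi$, so we may remove them.
Then $H$ factors through the web in which $D_1$ is replaced by $K_1$ or
$L_1$.
Both are reducible: $K_1$ has 18 vertices, $L_1$ has 20 vertices and a
square face, and $D$ is the smallest nonreducible web
\cite{Boozer-bounds}.
Applying equation (\ref{eqn:split}) first to this component and then to
$O$, we find that $v(H) \in \Pi$.
If no component of $H$ contains both $D_1$ and $D_2$, then $v(H)$ is a
tensor product and again lies in $\Pi$ by equation (\ref{eqn:split}).

So assume that there is no half-disk and that one component contains
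$D_1$ and $D_2$.
It must also contain $O$, since otherwise it would be disjoint from a
bicolored surface with boundary $O$, and such a surface separates $D_1$
from $D_2$.
Thus $\gamma(f) \geq 0$ for every facet, and equation
(\ref{eqn:degree}) shows that there are no tetrahedral points.

Let $\Gamma$ be the union of $D_1$, $D_2$, and the noncircular seams.
A boundary circle of a facet that lies in $\Gamma$ alternates between
edges and seams, and we call its number of edges its \emph{length}.
Since $O$ and $\Gamma$ lie in the same component of $H$, some facet
$f_0$ has one boundary circle in $\Gamma$ and another outside $\Gamma$.
As $\gamma(f_0) \leq 2$, this facet is an annulus, and its circle in
$\Gamma$ has length $\gamma(f_0) \in \{1,2\}$.

Suppose the length is 1, so a seam joins the ends of an edge $pp'$.
The values of $\gamma$ on the other facets sum to at most 1.
So at most one circle has length greater than 2, and it then has length
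3.
Let $p, p', w', o, w$ be the vertices, in order, of a pentagon
containing the edge $pp'$.
A seam matches the edges at its two ends in a way that reverses their
cyclic order.
Hence $pw$ and $p'w'$ lie on the same circle.
If that circle has length 2, then a seam joins $w$ to $w'$, and $wo$
and $w'o$ lie on the same circle.
The latter circle cannot have length 2, as no seam joins $o$ to itself.
In either case the pentagon has two edges other than $pp'$ on a circle
of length greater than 2.
The same holds for the other pentagon containing $pp'$.
This puts four edges on a circle of length 3, which is impossible.

So the length is 2.
Then $H$ has no dots, and every other facet is either a disk with two
edges or an annulus disjoint from $\Gamma$.
The pairing of vertices by seams therefore preserves adjacency.
It cannot preserve $D_1$, since then $D_1$ and $D_2$ would lie in
different components of $H$.
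So it is an isomorphism $g: D_1 \rightarrow D_2$.
The facets meeting $\Gamma$ form a copy of $D_1 \times [0,1]$ with a
hole in the facet over one edge $e$.
The annuli and circular seams are the edges and vertices of a trivalent
graph with two legs, one ending at $O$ and one at the hole.
In a Tait coloring of this graph the legs have the same color, and the
number of such colorings does not depend on that color.
In every coloring of $H$, the two bicolored surfaces containing $f_0$
have Euler characteristic $-1$ and the third has Euler characteristic 0.
Thus $v(H)$ is $z_{g,e}$ or zero.
\end{proof}

\section{Computational results}

We now compute by hand with the webs $W_\pm$, starting with the tangle
$B$.
Take the edge of $D$ that is cut to form $T$ to be the one with dot
operator $x$.
Joining the ends of $B$ gives a web $\widehat{B}$, and we write $u$ for
the dot operator on the joining edge.
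The web $\widehat{B}$ is $D$ with a bigon inserted in the cut edge, and
$u$ lies on an arc of this bigon.
Let $\beta: D \rightarrow \widehat{B}$ create the bigon and let
$\bar\beta$ remove it.
Checking the two colorings of the bigon shows that
$\beta\bar\beta u + (u+x)\beta\bar\beta$ is the identity.
Hence
\begin{align}
  \label{eqn:bigon}
  M(\widehat{B}) = \beta M(D) + u\beta M(D).
\end{align}

A half-foam $H$ for $\widehat{B}$ can be viewed as a cobordism from an
arc to $B$.
When applied to an edge of a web, this cobordism multiplies by
$\rho\, v(H)$.
Accordingly, we put $P = \rho M(\widehat{B})$.
For vectors $n$ and $n'$, let $[n,n']$ be the sum of $n_tn'_t$ over the
colorings $t$ of $B$ with a given color at the ends, regarded as a
function of that color.
For $n \in P$, the contraction $[-,n]$ is induced by the reversed
cobordisms.

Let $f_\kappa = \rho\beta b_\kappa$.
This vector has degree $-2$ and equals $(ux)^{-1/2}$ on the colorings
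that restrict to the class $\kappa$.
The ring $C$ generated by $u$, $x$, and $y$ is free over $U$ with basis
$1, x, y, xy$ and relations
\begin{align*}
  x^2 + ux + u^2 + E_2 = 0, && y^2 + xy + x^2 + E_2 = 0.
\end{align*}
Put $\widetilde{P} = \bigoplus_\kappa Cf_\kappa$, a free $U$-module of
rank 40.
We have
\begin{align*}
  [af_\kappa, a'f_\lambda] = \delta_{\kappa\lambda}\theta(aa'), &&
  \theta(a) = \sum_{x \neq u,\ y \neq x} \frac{a}{ux},
\end{align*}
where $x$ and $y$ run over $X_1, X_2, X_3$.
The map $\theta$ is $U$-linear, with
$\theta(1) = \theta(x) = \theta(y) = 0$ and $\theta(xy) = 1$.
It follows that the form $[-,-]$ on $\widetilde{P}$ is unimodular over
$U$.

Let $h = (x+u)(x+y)$.
Then $xh = (u^2 + E_2)(x+y)$ and $yh = (x+u)(x^2 + E_2)$, so
$\theta(ah)$ is the coefficient of the basis element 1 in $a$.
Also $C/(x,y) = U/I$, where $I = (u^2, E_2)$.
Define vectors of degrees $-2$ and $2$ by
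\begin{align*}
  \alpha = f_1, && \omega = h\sum_\kappa f_\kappa.
\end{align*}
By Theorem \ref{theorem:dodecahedron} and equation (\ref{eqn:bigon}),
$P$ consists of the $n \in \widetilde{P}$ such that $[n,\omega] \in I$.
Since the number of classes is even, we have
\begin{align*}
  [\alpha,\alpha] = [\omega,\omega] = 0, && [\alpha,\omega] = 1.
\end{align*}
Let $V = U\alpha \oplus U\omega$, and let $P_0$ be its orthogonal
complement in $\widetilde{P}$.
Then $P_0$ is free and unimodular of rank 38 over $U$, and
\begin{align*}
  \widetilde{P} = P_0 \oplus V, &&
  P = P_0 \oplus I\alpha \oplus U\omega.
\end{align*}

We identify the second tangle in $W_\pm$ with $B$ by the reflections
used to define it, which also carry foams to foams.
This identifies the colorings of $W_+$ with those of $W_-$.
Write $n \otimes n'$ for the vector with entries $n_tn'_{t'}/\rho$,
which has degree $\deg n + \deg n' - 2$.
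Then
\begin{align*}
  (n_1 \otimes n_2,\ n_1' \otimes n_2') =
  \epsilon\big([n_1,n_1'][n_2,n_2']\big),
\end{align*}
so $\Lambda = \widetilde{P} \otimes_U \widetilde{P}$ is a lattice for
$W_\pm$, of rank $4800 = \Tait(W_\pm)$.
If $n, n' \in P$ then $n \otimes n' \in M(W_\pm)$.
Since $\m U \subset I$, we have $\m^2\Lambda \subset M(W_\pm)$, and
Theorem \ref{theorem:lattice} applies.

Choose dual bases $\{n_a\}$ and $\{n_a^*\}$ of $P_0$.
The projection $\sum_a n_a[-,n_a^*]$ onto $P_0$ is a combination of
cobordisms, so applying it in either factor preserves $M(W_\pm)$.
Thus $M(W_\pm)$ is the orthogonal sum of its intersections with the four
summands of $\Lambda$ listed in Table \ref{table:summands}.
The first three intersections are as shown, because contracting either
factor with $n_a^*$ gives an element of $P$.

The first intersection is unimodular, so it contributes its rank
$3 \cdot 38^2$ to $\dim J^\flat$.
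The second has image $(u^2\alpha \oplus \omega) \otimes P_0/\m P_0$
modulo $\m$.
Its two parts are isotropic, and the pairing between them has rank 38.
So it contributes 76, as does the third.
These three contributions add up to 4484.
The two webs can differ only in the last intersection, which we denote
by $Q_\pm$.

\begin{table}
\begin{align*}
  \begin{array}{llll}
    \textup{summand of } \Lambda & \textup{rank over } S &
    \textup{intersection with } M(W_\pm) &
    \textup{contribution to } \dim J^\flat \\[4pt]
    P_0 \otimes P_0 & 4332 & P_0 \otimes P_0 & 4332 \\
    V \otimes P_0 & 228 & (I\alpha \oplus U\omega) \otimes P_0 & 76 \\
    P_0 \otimes V & 228 & P_0 \otimes (I\alpha \oplus U\omega) & 76 \\
    V \otimes V & 12 & Q_\pm &
    \textup{at least 2 for } W_+,\ \textup{0 for } W_-
  \end{array}
\end{align*}
\caption{\label{table:summands}
Orthogonal decomposition of $M(W_\pm)$. Tensor products are over $U$.}
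\end{table}

In each case below we verify the last entry of the table, which proves
Theorem \ref{theorem:main}.
We also show that $Q_-$ is zero in negative degrees, while $Q_+$ has an
element of degree $-2$ that is nonzero modulo $\m\Lambda$.
By Theorem \ref{theorem:lattice}, the parts of $\langle W_+ \rangle$ and
$\langle W_- \rangle$ in degree $-2$ then have different dimensions,
which proves Theorem \ref{theorem:graded}.

\subsection{Case 1: the web $W_+$}

The web $W_+$ is the double of $B$, so it bounds the half-foam
$B \times [0,1]$.
Two of the bicolored surfaces of this half-foam contain one disk each,
and all other components are annuli.
Its vector therefore equals $\rho^{-1}$ on the pairs of colorings
$(t,t)$ and is zero elsewhere.
This vector is $\sum n \otimes n^*$, where the sum runs over dual bases
of $\widetilde{P}$.
Projecting it to $V \otimes V$ gives
\begin{align*}
  \iota = \alpha \otimes \omega + \omega \otimes \alpha \in Q_+,
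\end{align*}
which has degree $-2$.
The vector $u^2\alpha \otimes \omega$ of degree 2 also lies in $Q_+$,
and
\begin{align*}
  (\iota,\ u^2\alpha \otimes \omega) = \epsilon(u^2) = 1.
\end{align*}
So $Q_+$ contributes a nonzero space in each of the degrees $\pm 2$,
and $\dim J^\flat(W_+) \geq 4486$.

\subsection{Case 2: the web $W_-$}

We define a cobordism $\Phi$ of degree 1 from $B$ to the disjoint union
of an arc and $D$.
First we apply a saddle inside the bigon face of $B$, joining the two
ends of $T$.
This splits off a copy of $D$ above the bigon.
Then we remove the bigon.
These steps multiply by $(E_3/x)^{1/2}$ and $u^{-1/2}$.
Since $E_3 = ux(u+x)$ whenever $u \neq x$, we find that
\begin{align*}
  \Phi(af_\kappa) = (u+x)\,a\,b_\kappa \qquad (a \in C).
\end{align*}
The formula also holds on colorings with $u = x$, where both sides
vanish.
Extend $s$ and $r$ linearly over $U$.
We have $\Phi\alpha = (u+x)b_1$ and
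$\Phi\omega = (u^2+x^2)(x+y)\sum_\kappa b_\kappa$.
Since $S$ is zero in degree 2 and in negative degrees, we obtain
\begin{align}
  \label{eqn:values}
  s(\Phi\alpha) = u, && r(\Phi\alpha) = 0, &&
  s(\Phi\omega) = 0, && r(\Phi\omega) = 1.
\end{align}

In $W_-$ the copies of $T$ lie on opposite sides of the main circle.
Applying $\Phi$ to both tangles therefore gives a cobordism
$\Psi: W_- \rightarrow N$ of degree 2.
The module $V \otimes V$ is supported in even degrees, and
$\omega \otimes \omega$ has degree 2.
So an element $z \in Q_-$ of degree $d \leq 0$ has the form
\begin{align*}
  z = a\,\alpha \otimes \alpha + b\,\alpha \otimes \omega +
  c\,\omega \otimes \alpha,
\end{align*}
where $a, b, c \in U$ have degrees $d+6$, $d+2$, $d+2$.
By equation (\ref{eqn:values}),
\begin{align*}
  (s \otimes s)\Psi z = au^2\rho^{-1}, &&
  (s \otimes r)\Psi z = bu\rho^{-1}, &&
  (r \otimes s)\Psi z = cu\rho^{-1}.
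\end{align*}

Suppose $d \leq -2$.
Then $\Psi z \in \Pi$ by Theorem \ref{theorem:separated}.
Since $s(M(D)) \subset \m$, it follows that $au^2 \in \m^2U$ and
$bu, cu \in \m U$.
The elements $bu$ and $cu$ have degree at most 2, so they vanish.
The only nonzero homogeneous element of $\m^2U$ of degree at most 8 is
$E_2^2$, which is not divisible by $u$ in $U = \F[u,E_2]$.
So $a = 0$ as well, and $Q_-$ is zero in negative degrees.

Suppose $d = 0$, and write $b = b'u$ and $c = c'u$ with
$b', c' \in \F$.
Apply $s \otimes r$ or $r \otimes s$ to an element of $M(N)$ of degree
2, and then pair the result with the disk vector $\rho^{-1}$.
This defines two functionals with values in $\F$, which take $\Psi z$
to $b'$ and $c'$.
Both vanish on $\Pi$, because $s(M(D)) \subset \m$.
Both take the value $s(b_\kappa) = 1$ on each $z_{g,e}$, because $g$
permutes the vectors $b_\kappa$.
By Theorem \ref{theorem:separated} the two functionals agree, so
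$b' = c'$.
Thus every element of $Q_-$ of degree 0 has the form
$a\,\alpha \otimes \alpha + b'u\iota$.
Any two such elements pair to zero, since
$(u\iota,u\iota) = 2\epsilon(u^2) = 0$ and $\alpha \otimes \alpha$ is
orthogonal to itself and to $\iota$.

Modulo $\m$, the form pairs degree $d$ only with degree $-d$.
It therefore vanishes on $Q_-$, and $\dim J^\flat(W_-) = 4484$.

\end{document}
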